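\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Multisummability for nonlinear moment differential equations]{Multisummability of formal solutions of nonlinear moment differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every formal power series solution of an analytic ordinary moment differential equation, linear or not, is multisummable. The quotients of the moment sequence are assumed to extend to a regularly varying holomorphic function on a half-plane. This covers the Caputo derivative and, up to equivalence, all strongly regular sequences admitting a nonzero proximate order. The levels and singular directions are read off a Newton polygon. The same conclusion holds, with no condition on the traces of the solution, for nonlinear moment partial differential equations whose polygon is determined by the time derivatives. Unlike its classical counterpart, the result fails for systems.
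\end{abstract}

\maketitle

\section{Introduction}

The basic question in the summability theory of moment differential equations is whether their divergent formal solutions can be summed to actual solutions. This paper answers it for scalar ordinary equations and for a class of partial ones, under a regularity assumption on the moment sequence.

Let $m=(m(n))_{n\ge0}$ be a sequence of positive numbers. The moment derivative of W.~Balser and M.~Yoshino \cite{BY} acts on power series by
$$\partial_{m,t}1=0,\qquad \partial_{m,t}t^n=\frac{m(n)}{m(n-1)}\,t^{n-1}\quad(n\ge1).$$
It is the usual derivative for $m(n)=n!$. For $m(n)=\Gamma(1+\omega n)$, $0<\omega<1$, it is the Caputo derivative of order $\omega$ in the variable $x=t^{1/\omega}$.

Linear moment equations with constant coefficients are well understood, see \cite{Mi}. For variable coefficients, A.~Lastra, S.~Michalik and M.~Suwi\'nska \cite{LMS1} extended $\partial_{m,t}$ to sums of summable series and studied the equation $(\partial_{m_1,t}^k-a(z)\partial_{m_2,z}^p)u=\hat f$. They showed that its formal solution is summable exactly when $\hat f$ and $p$ traces of the solution are, and they left more general moment problems open. Integro-differential and singularly perturbed families were treated in \cite{LMS2,LMS3,KM}. Gevrey bounds for nonlinear equations were obtained in \cite{RSu}, and A.~Kiro \cite{Ki} applied moment summation to Euler-type equations. Multisummability with levels given by general sequences was developed in \cite{JKLS}.

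These results concern particular families, and for variable coefficients they typically deduce the summability of one series from that of others. The classical theory rests on an unconditional theorem: every formal power series solution of an analytic ordinary differential equation is multisummable. It was proved in \cite{BBRS} for linear equations and by B.~Braaksma \cite{Br} in general, with another proof by J.-P.~Ramis and Y.~Sibuya \cite{RS}. S.~\=Ouchi \cite{Ou} extended it to partial differential equations which are perturbations of ordinary ones. The proofs for ordinary equations use formal normal forms, hence the Leibniz rule, which a moment derivative does not satisfy.

We prove the unconditional theorem for moment derivatives. Theorem~\ref{thmODE} states that, if $m$ is tame (Definition~\ref{deftame}), then every formal power series solution of
\begin{equation}\label{eODE}
F(t,u,\partial_{m,t}u,\dots,\partial_{m,t}^Nu)=0,\qquad F\not\equiv0\text{ holomorphic},
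\end{equation}
is multisummable. To our knowledge this is new even for linear equations with the Caputo derivative. We deduce it from Theorem~\ref{thmmain}, which allows moment derivatives in further variables, in the spirit of \cite{Ou}. That theorem identifies the levels and the singular directions, and shows that the multisum solves the equation. The scalar form of the equation matters: Example~\ref{exsys} is a linear $2\times2$ system with polynomial coefficients and a formal solution of no Gevrey order.

The proof uses neither normal forms nor convolution equations. We represent $\partial_{m,t}$ by integrals along rays. In a suitable variable, each side of the Newton polygon then becomes, up to an operator of small norm, a polynomial in a fractional integral. This polynomial can be inverted explicitly on sectors of almost critical opening. Several ideas are classical. We lift solutions modulo flat functions one level at a time, as in \cite{MR,RS}, and we integrate in directions close to the edges of a sector, as in Hukuhara's method. We use almost analytic extensions as in \cite{Dy}, and shrinking domains as in the abstract Cauchy--Kovalevskaya theorem. The change of variable is an instance of \'Ecalle's critical time and is close to the saddle point map of \cite{KS}.

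Two limitations should be stated. We do not know whether tameness can be replaced by the bare axioms for kernel functions used in \cite{LMS1}. Also, Theorem~\ref{thmmain} does not cover the Cauchy problem of \cite{LMS1}, in which the space derivative dominates and summability does depend on the data.

Section~\ref{secnot} fixes notation. Section~\ref{secpre} introduces tame sequences, the integral operators and multisummability. Section~\ref{secmain} states and proves the main theorem. Section~\ref{secapp} applies it to ordinary and fractional equations.

\section{Notation}\label{secnot}

The variables are $t\in\C$ and $z\in\C^D$, $D\ge0$, with $\|z\|=\max|z_i|$. For ordinary equations $D=0$, and all references to $z$ can be ignored. Functions and coefficients of formal series in $t$ are holomorphic in $z$ on a polydisc centered at $0$, and estimates are uniform there. The polydisc is reduced finitely many times without comment.

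Sectors are bounded and have vertex $t=0$. A function is defined \emph{near} a closed arc $I$ if it is defined on a sector whose arguments form an open arc containing $I$. Given a direction $d$, we write
$$t=e^{\ii d-w},\qquad \theta=t\partial_t=-\partial_w,\qquad \bar\partial=\partial/\partial\bar t .$$
Thus $w+\tau$, $\tau\ge0$, runs along the segment from $t$ to $0$. The letters $C,c$ denote positive constants which may change from line to line. We put $1/\infty=0$.

\section{On tame sequences, moment differentiation and multisummability}\label{secpre}

\subsection{Tame sequences}

\begin{defin}\label{deftame}
For $\kappa\in\R$, let $\Sigma^\kappa$ be the set of functions $p$ which are holomorphic and zero-free on some half-plane $\Re s\ge s_0$, positive for real $s$, and satisfy $sp'(s)/p(s)\to\kappa$ as $s\to\infty$ in that half-plane. A sequence $m$ is \emph{tame of order} $\omega>0$ if there is $\mu\in\Sigma^\omega$ with $m(n)/m(n-1)=\mu(n)$ for all large $n$.
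\end{defin}

We take a common $s_0\ge1$ for the finitely many functions that occur, so large that $\mu$ is increasing and at least $1$ on $[s_0,\infty)$. Let $p\in\Sigma^\kappa$. Integrating $p'/p$ along the real axis and along circular arcs, we find that $p(\sigma s)/p(\sigma)\to s^\kappa$ as $\sigma\to+\infty$, locally uniformly in $\Re s>0$. In the same way, for each $\eps>0$,
\begin{equation}\label{ePotter}
|p(s)|+|sp'(s)|\le C\,p(\sigma)\max\{|s/\sigma|^{\kappa+\eps},|s/\sigma|^{\kappa-\eps}\},\qquad \Re s\ge s_0,\ \sigma\ge s_0.
\end{equation}

\begin{example}
The sequences $\Gamma(1+\omega n)$ and $n!^\omega\prod_{i\le n}\log^\beta(e+i)$, $\beta\in\R$, are tame of order $\omega$. Products and quotients of tame sequences are tame when the resulting order is positive. The admissible moment sequences of \cite{KS,Ki} are tame when their index has a positive limit.
\end{example}

\textbf{Remark:} By \cite{JSS}, a strongly regular sequence admits a nonzero proximate order if and only if it is equivalent to a sequence whose quotients vary regularly with some index $\omega>0$. Such quotients are asymptotic to $Cn^\omega\exp\int_1^n\eps(x)\,dx/x$ with $\eps(x)\to0$, hence to $C\mu(n)$, where
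$$\mu(s)=s^\omega\exp\int_1^\infty\frac{s\,\eps(x)}{x(x+s)}\,dx\in\Sigma^\omega .$$
So every such equivalence class contains a tame sequence.

\subsection{Integral representation of moment derivatives}

For $p\in\Sigma^\kappa$ with $\kappa<0$, the derivative $p'$ lies in the Hardy spaces $H^1$ and $H^2$ of the half-plane. We put
$$\Phi_p(\tau)=-\frac1{2\pi\ii\,\tau}\int_{\Re s=s_1}p'(s)e^{s\tau}ds,\qquad\tau>0,$$
which does not depend on $s_1>s_0$.

\begin{lemma}\label{lemneg}
Let $0<\eps<-\kappa$. The Laplace transform of $\Phi_p$ is $p$, and for $\tau,x>0$ and $\sigma\ge s_0$,
$$|\Phi_p(\tau)|\le C\tau^{-\kappa-1-\eps}e^{s_0\tau},\qquad
\frac{|\Phi_p(x/\sigma)|}{\sigma p(\sigma)}\le C(x^\eps+x^{-\eps})x^{-\kappa-1}e^{s_0x/\sigma}.$$
Moreover $\Phi_p(x/\sigma)/(\sigma p(\sigma))\to x^{-\kappa-1}/\Gamma(-\kappa)$ as $\sigma\to\infty$, and
\begin{equation}\label{eneg}
\int_0^\infty|\Phi_p(\tau)|e^{-\sigma\tau}d\tau\le Cp(\sigma),\qquad\sigma\ge2s_0 .
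\end{equation}
\end{lemma}

\begin{proof}
Taking $s_1=s_0+1/\tau$ and using \eqref{ePotter}, we get $|\Phi_p(\tau)|\le C\tau^{-1}p(s_0+1/\tau)e^{s_0\tau}$. The two bounds follow from \eqref{ePotter}, and the second gives \eqref{eneg}. The Laplace transform of $\Phi_p$ has derivative $p'$ and vanishes at $+\infty$, so it equals $p$. For the limit, substitute $\sigma s$ for $s$, integrate on $\Re s=1$, and use dominated convergence with $\sigma p'(\sigma s)/p(\sigma)\to\kappa s^{\kappa-1}$.
\end{proof}

Let $f$ be continuous and locally uniformly $O(e^{-2s_0\tau})$ along the rays $w+\tau$. For $\kappa<0$ we define
$$p(\theta)f(w)=\int_0^\infty\Phi_p(\tau)f(w+\tau)\,d\tau .$$
For $\kappa\ge0$ and holomorphic $f$ we put $p(\theta)=(p/s^M)(\theta)\,\theta^M$, with any integer $M>\kappa$. By the convolution theorem this does not depend on $M$, and $p\mapsto p(\theta)$ is multiplicative. We have $p(\theta)t^n=p(n)t^n$ for $n\ge2s_0$. Hence, for a tame sequence $m$ and power series of large valuation,
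\begin{equation}\label{epl}
t^l\partial_{m,t}^l=p_l(\theta),\qquad p_l(s)=\prod_{i=0}^{l-1}\mu(s-i)\in\Sigma^{l\omega},\qquad p_l(\sigma)\sim\mu(\sigma)^l\quad(\sigma\to+\infty).
\end{equation}

\begin{lemma}\label{lempos}
\textup{(a)} Let $p\in\Sigma^\kappa$, $\kappa>0$, and $\sigma\ge s_0$. Let $f$ be holomorphic, with $|f(w'+\tau)|\le e^{-2s_0\tau}$ for $|w'-w|\le1/\sigma$ and $\tau\ge0$. Then $|p(\theta)f(w)|\le Cp(\sigma)$, where $C$ depends only on $p$.

\textup{(b)} Let $m$ be tame of order $\omega$, and let $\eps>0$. If $f$ is holomorphic and $|f|\le1$ on $|t|<R$, then $|\partial_{m,t}^lf(t)|\le C\delta^{-l\omega-\eps}$ for $|t|\le R-\delta$. Here $C$ is locally uniform in $R>0$.
\end{lemma}

\begin{proof}
(a) Fix an integer $M>\kappa+1$ and write $p(\theta)=\tilde p(\theta)(\theta+\sigma)^M$, where $\tilde p=p/(s+\sigma)^M$. Cauchy's estimates give $|(\theta+\sigma)^Mf(w+\tau)|\le C\sigma^Me^{-2s_0\tau}$. By \eqref{ePotter},
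$$|s\tilde p\,'(s)|\le C\sigma^{-M}p(\sigma)\,\ell(|s|),\qquad \ell(x)=\min\{x/\sigma,\sigma/x\}^{\min(\kappa/2,1/4)},$$
with $C$ independent of $\sigma$. For $\tau_0>0$ let $s_1=s_0+1/\tau_0$. The Cauchy--Schwarz inequality and Plancherel's theorem give
$$\int_{\tau_0}^{2\tau_0}|\Phi_{\tilde p}(\tau)|e^{-s_0\tau}d\tau\le C\tau_0^{-1/2}\|\tilde p\,'\|_{L^2(\Re s=s_1)}\le C\sigma^{-M}p(\sigma)\,\frac{\ell(s_1)}{(\tau_0s_1)^{1/2}} .$$
The sum of the last fraction over dyadic $\tau_0$ is bounded independently of $\sigma$. This proves (a).

(b) By the maximum principle we may assume $\delta\le R/2$ and $|t|=R-\delta$. Subtract from $f$ a Taylor polynomial of fixed large degree, and bound the remainder by the Schwarz lemma. Then apply \eqref{epl} and (a) with $\sigma=C/\delta$.
\end{proof}

\subsection{Flat functions and multisummability}

Fix a tame sequence $m$ of order $\omega$. For $q>0$ let $n_q(t)=\mu^{-1}(|t|^{-q})$, where $\mu^{-1}$ is the inverse function. We call $f$ \emph{$q$-flat} if $|f|\le C\exp(-c\,n_q(t))$ for small $|t|$, and \emph{$\infty$-flat} if it vanishes for small $|t|$. Multiplication by any power of $t$ preserves flatness. By regular variation, for $0<q\le\infty$, $f$ is $q$-flat as soon as
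\begin{equation}\label{eflat}
|f|\le C2^{-n}\quad\text{for }|t|<c\,\mu(n)^{-1/q}\text{ and all large }n.
\end{equation}

A series $\hat f=\sum f_it^i$ is \emph{$m^{1/q}$-summable in direction} $d$ if there is a holomorphic function $f$ near the arc $|\arg t-d|\le\pi\omega/(2q)$ such that
$$\Big|f-\sum_{i<n}f_it^i\Big|\le C^{n+1}m(n)^{1/q}|t|^n,\qquad n\ge0.$$
This is the summability of \cite[Theorem 2]{LMS1}, and $f$ is the sum of $\hat f$.

\begin{defin}\label{defmulti}
Let $0<q_1<\dots<q_r$ and $k_j=q_j/\omega$. A multidirection $(d_1,\dots,d_r)$ is \emph{admissible} if the arcs $I_j=[d_j-\frac\pi{2k_j},d_j+\frac\pi{2k_j}]$ satisfy $I_1\supset\dots\supset I_r$. If $k_1>1/2$, we call $\hat f$ \emph{$(m^{1/q_1},\dots,m^{1/q_r})$-summable} in this multidirection if $\hat f=\hat f_1+\dots+\hat f_r$, where $\hat f_j$ is $m^{1/q_j}$-summable in direction $d_j$. The sum of the $r$ sums is called a \emph{multisum} of $\hat f$. If $k_1\le1/2$, we require the same of $\hat f(t^\nu)$, with $\nu q_j$ and $d_j/\nu$, for the integers $\nu>1/(2k_1)$.
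\end{defin}

For Gevrey sequences this is Balser's characterization of $(k_1,\dots,k_r)$-summability \cite{Ba}. For two general levels it is Definition 4.1 of \cite{JKLS}. In both cases the multisum is known to be unique, but we shall not use this.

\begin{lemma}\label{lemdbar}
Let $k_1>1/2$ and $q_{r+1}=\infty$. Let $U_0$ be the whole circle, and let $U_1\supset\dots\supset U_r$ be open arcs of length less than $2\pi$ with $U_j\supset I_j$. Let $f$ be bounded and continuous on a punctured disc. Assume that its distributional derivative $\bar\partial f$ is continuous, and $q_{j+1}$-flat over $U_j$ for $0\le j\le r$. Then $f$, near $I_r$, is a multisum of its asymptotic expansion.
\end{lemma}

\begin{proof}
On a small disc put
$$f_j(t)=\frac1\pi\int_{\arg\xi\in U_{j-1}\setminus U_j}\frac{\bar\partial f(\xi)}{t-\xi}\,dA(\xi).$$
Then $f-\sum f_j$ is bounded and holomorphic off $0$, hence holomorphic, and $f_j$ is holomorphic over $U_j$. If $\arg t$ stays in a closed subarc of $U_j$, then $|t-\xi|\ge c|\xi|$. Expanding the kernel in powers of $t$, we bound the remainder of order $n$ by
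$$C|t|^n\sup_{x\ge s_0}\mu(x)^{n/q_j}e^{-cx}\le C^{n+1}\mu(n)^{n/q_j}|t|^n\le C^{n+1}m(n)^{1/q_j}|t|^n .$$
Both inequalities follow from \eqref{ePotter}. The holomorphic part can be added to $f_1$.
\end{proof}

\section{Multisummability of formal solutions}\label{secmain}

\subsection{The Newton polygon and the main theorem}

Let $m,m_1,\dots,m_D$ be tame of orders $\omega,\omega_1,\dots,\omega_D$. For a multi-index $a=(l,\beta)$ put
$$\partial_z^\beta=\prod_i\partial_{m_i,z_i}^{\beta_i},\qquad\partial^a=\partial_{m,t}^l\partial_z^\beta,\qquad o_a=l+\frac1\omega\sum_i\beta_i\omega_i .$$
We abbreviate $(l,0)$ to $l$. Let $\mathcal A$ be a finite set of multi-indices containing $0,\dots,N$, with $o_a<N$ for all $a\in\mathcal A\setminus\{N\}$. Let $\hat u=\sum_nu_n(z)t^n$, with coefficients holomorphic on a common polydisc, be a formal solution of
\begin{equation}\label{ePDE}
F\big(t,z,(\partial^au)_{a\in\mathcal A}\big)=0 .
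\end{equation}
Here $F(t,z,y)$ is holomorphic near $(0,0,(\partial^a\hat u(0,0))_a)$. Write
$$\frac{\partial F}{\partial y_a}\big(t,z,(\partial^{a'}\hat u)_{a'}\big)=t^{e_a+l}\big(A_a(z)+O(t)\big),\qquad A_a\not\equiv0,$$
and put $e_a=\infty$ if the left side is zero. We assume $e_N<\infty$.

The \emph{Newton polygon} $\mathcal N$ is the convex hull of the quadrants $\{x\le l,\ y\ge e_l\}$, $0\le l\le N$. Let $(b_j,e_{b_j})$, with $b_0<\dots<b_r=N$, be its vertices. The $j$-th side joins the vertices $j-1$ and $j$, and has slope $q_j$. Thus $0<q_1<\dots<q_r$, and we put $q_0=0$, $q_{r+1}=\infty$. The \emph{singular directions of level} $j$ are the arguments of the nonzero roots of
$$\Pi_j(\xi)=\sum_{(l,e_l)\text{ on the $j$-th side}}A_l(0)\,\xi^{e_l}.$$
We make two assumptions, both void if $D=0$.
\begin{itemize}
\item[(H1)] $A_{b_j}(0)\ne0$ for $0\le j\le r$.
\item[(H2)] If $\beta\ne0$ and $e_a<\infty$, then $(o_a,e_a)$ lies in the interior of $\mathcal N$.
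\end{itemize}

\begin{theo}\label{thmmain}
Assume \textup{(H1)} and \textup{(H2)}. If $r=0$, then $\hat u$ converges. If $r\ge1$, let $(d_1,\dots,d_r)$ be an admissible multidirection in which no $d_j$ is singular of level $j$. Then the series $\partial^a\hat u$, $a\in\mathcal A$, are $(m^{1/q_1},\dots,m^{1/q_r})$-summable in this multidirection. They have multisums $u^a$ which satisfy $F(t,z,(u^a)_a)=0$. These are obtained from the multisum $u=u^0$ of $\hat u$ by
\begin{equation}\label{eua}
u^a=\partial^au_{<K}+t^{-l}\partial_z^\beta p_l(\theta)(u-u_{<K}),\qquad u_{<K}=\sum_{n<K}u_n(z)t^n,
\end{equation}
for a suitable large $K$.
\end{theo}

In particular, one may take $d_1=\dots=d_r=d$ for all but finitely many $d$ modulo $2\pi$. The rest of this section proves the theorem.

\subsection{Reduction to an integral equation}

If $e_a=\infty$, we put $A_a=0$ and replace $e_a$ by an integer so large that $(o_a,e_a)$ is interior to $\mathcal N$. Fix an integer $K_0\ge2s_0$ with $K_0>N+\max_a(e_a+l)$. A large integer $K>K_0$ will be chosen later. Put
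$$G(t,z,v)=t^{-e_{b_0}}F\big(t,z,(\partial^au_{<K}+t^{-l}v_a)_a\big),$$
and from now on write $e_a$ for $e_a-e_{b_0}$. Then all $e_a\ge0$ and $e_{b_0}=0$.

By \eqref{epl}, the series $\hat v_a=\partial_z^\beta p_l(\theta)(\hat u-u_{<K})=O(t^K)$ solve $G=0$. Suppose that $|v_a|<|t|^{K_0}$ for all $a$. Then the arguments of $F$ agree with the series $\partial^a\hat u$ up to $O(t^{K_0-N})$. Hence, for small $|t|$,
\begin{equation}\label{eG}
\frac{\partial G}{\partial v_a}=t^{e_a}\big(A_a(z)+O(t)\big),\qquad G(t,z,0)=O(t^K).
\end{equation}
The second relation follows from the first and $G(t,z,\hat v)=0$. The bound on $|t|$ and the implied constants depend on $K$, but the polydisc in $z$ does not.

Substituting $t^\nu$ for $t$ preserves this setting. It multiplies $e_a,q_j,K_0,K,s_0$ by $\nu$, replaces $\mu(s)$ and $p_l(s)$ by $\mu(s/\nu)$ and $p_l(s/\nu)$, and replaces $\Pi_j(\xi)$ by $\Pi_j(\xi^\nu)$. The only properties of $p_l$ used below are $p_l\in\Sigma^{l\omega}$ and $p_l\sim\mu^l$. Also $\mu(\sigma/\nu)\sim\nu^{-\omega}\mu(\sigma)$, so the new $\mu$ defines the same summability classes. We may therefore assume $k_1>1/2$.

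Our unknown is $\hat Y=p_N(\theta)(\hat u-u_{<K})$. It solves
$$\cG(Y):=G\big(t,z,(P_aY)_a\big)=0,\qquad P_a=\partial_z^\beta\,(p_l/p_N)(\theta).$$
Here $P_N$ is the identity, and the other $P_a$ act in $t$ by integration along the segment from $t$ to $0$.

A function $Y$ on a sector or a punctured disc is \emph{allowed} if it is smooth in $t$ and $O(|t|^{K_0+1})$. It need not be holomorphic in $t$. By \eqref{eneg} and Lemma~\ref{lempos}(b), we then have $P_aY=O(|t|^{K_0+1})$, so $\cG(Y)$ is defined for small $|t|$. For allowed $Y,Y'$, the mean value formula gives
\begin{equation}\label{ediff}
\cG(Y)-\cG(Y')=\sum_ag_aP_a(Y-Y'),\qquad g_a=t^{e_a}\big(A_a(z)+O(t)\big),
\end{equation}
with the implied constant of \eqref{eG}. Consequently:
\begin{itemize}
\item[(L)] If $|Y-Y'|\le\epsilon(|t|)|t|^{K_0}$ with $\epsilon$ nondecreasing, then $P_a(Y-Y')$ and $\cG(Y)-\cG(Y')$ are $O(\epsilon(|t|))$. In particular, they are $q$-flat if $Y-Y'$ is.
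\end{itemize}

\subsection{The main estimate}

Fix $0\le j\le r$ and write $b=b_j$, $q=q_j$, $k=q/\omega$ and $q'=q_{j+1}$.

Suppose first that $j\ge1$. A triple $(d,\alpha_-,\alpha_+)$ is \emph{good} if $0<\alpha_-<\alpha_+<\pi/(2k)$ and all singular directions of level $j$ are at distance greater than $\pi/(2k)-\alpha_-$ from $d$. Fix a good triple.

Consider $x\mapsto q^{-1}\log\mu(e^x)$ on a strip $|\Im x|\le\alpha'$, where $k\alpha_+<\alpha'<\pi/2$. As $\Re x\to+\infty$, its derivative tends to $1/k$, and its imaginary part is $\Im x/k+o(1)$. So it is univalent for large $\Re x$, and we can define a univalent function $\zeta(w)$, for $|\Im w|\le\alpha_+$ and large $\Re w$, by $\mu(\zeta)=e^{qw}$. As $\Re w\to+\infty$,
\begin{equation}\label{ezeta}
\zeta'\sim k\zeta,\qquad\arg\zeta=k\Im w+o(1),\qquad|\zeta|\sim n_q(t).
\end{equation}
In particular $\Re\zeta$ and $\Re\zeta'$ are comparable to $|\zeta|$. Given $\lambda>0$, put
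$$h=q^{-1}\log\mu(\Re\zeta),\qquad\varphi=\lambda\Re\zeta,\qquad\sigma_0=|\zeta'| .$$
For $j=0$ put instead $h=\Re w$, $\varphi=K\Re w$ and $\sigma_0=K$. In that case all conditions on $\Im w$ are omitted, and functions are single-valued in $t$.

In both cases $h=\Re w+O(1)$, $h$ has a Lipschitz constant $L$, and $h(w+\tau)\ge h(w)+c\tau$. Moreover,
\begin{equation}\label{ephi}
\varphi(w'+\tau)\ge\varphi(w)+c\,\sigma_0(w)\tau-C\qquad\text{for }|w'-w|\le1/\sigma_0(w),\ \tau\ge0,
\end{equation}
with $c=C=1$ if $j=0$.

Let $\eps>0$ and $R_1>0$ be small. For $\alpha\in[\alpha_-,\alpha_+]$, $R\in[R_1/2,R_1]$ and large $T$, put
$$\cD=\cD(\alpha,T,R)=\{(w,z):|\Im w|<\alpha,\ h(w)>T,\ \|z\|<R-e^{-\eps h(w)}\}.$$
Let $X(\cD)$ be the space of holomorphic functions with $\|W\|_\cD=\sup_\cD e^\varphi|W|<\infty$. Put $\cD^\delta=\cD(\alpha-\delta,T+L\delta,R-2\delta)$, whenever these parameters are in the above ranges. For $(w,z)\in\cD^\delta$, the properties of $h$ give
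\begin{equation}\label{eroom}
(w'+\tau,z')\in\cD\quad\text{if}\quad|w'-w|<\delta,\quad\tau\ge0,\quad\|z'\|\le\|z\|+\delta+c|t|^\eps\min(\tau,1).
\end{equation}
Finally, define
$$B_a=t^{e_a}\,\partial_z^\beta\,(p_l/p_b)(\theta)\,t^{-e_b}.$$

\begin{prop}\label{propkey}
There is an operator $\cM$, compatible with restriction of the domain and invertible on each $X(\cD)$ with $\|\cM^{-1}\|\le C_0$, which has the following property. Let $R_1$ be small enough and, if $j=0$, let $K$ be large enough. Then there is $T_0$ such that, for all small $\delta>0$ and all $T\ge T_0+\frac1{q'}\log\mu(1/\delta)$,
\begin{equation}\label{ekey}
\|B_aW\|_{\cD^\delta}\le C\|W\|_\cD,\qquad
\Big\|\sum_at^{-e_a}g_aB_aW-\cM W\Big\|_{\cD^\delta}\le\frac1{2C_0}\|W\|_\cD .
\end{equation}
This holds for all $W\in X(\cD)$ and all holomorphic $g_a$ on $\cD^\delta$ of the form in \eqref{ediff}. The constants do not depend on $\cD$ or $\delta$.
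\end{prop}

\begin{proof}
\emph{Step 1: the model operator.} For $j=0$ take $\cM=A_b(0)$.

Let $j\ge1$, and regard $W$ as a function of $\zeta$. Since the triple is good, we can choose $0<\psi_0<k\alpha_-$ so that all singular directions of level $j$ are at distance greater than $(\pi/2-\psi_0)/k$ from $d$. By \eqref{ezeta}, the edges $\Im w=\pm\alpha$ become graphs in the $\zeta$-plane with slopes $\pm\tan k\alpha+o(1)$. For fixed $z$, the domain is the region between these graphs to the right of a vertical line. It is therefore invariant under $\zeta\mapsto\zeta+v$ for $|\arg v|\le\psi_0$. So the fractional integrals
$$\cI^\gamma W(\zeta)=\frac1{\Gamma(\gamma)}\int_0^\infty v^{\gamma-1}W(\zeta+v)\,dv,\qquad\gamma>0,$$
are uniformly bounded on the spaces $X(\cD)$, and $\cI^\gamma\cI^{\gamma'}=\cI^{\gamma+\gamma'}$. By Cauchy's theorem, the path may be replaced by any ray $\arg v=\psi$ with $|\psi|\le\psi_0$, or by the curve $v=\zeta(w+\tau)-\zeta(w)$, $\tau\ge0$. Put
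$$\cJ=e^{-\ii d}k^{-1/k}\cI^{1/k},\qquad
\cM=\sum_{(l,e_l)\text{ on the $j$-th side}}A_l(0)\cJ^{e_b-e_l}=A_b(0)\prod_\xi(1-\xi\cJ),$$
where $\xi$ runs over the nonzero roots of $\Pi_j$, with multiplicity.

Each factor has the form $1-\xi_0\cI^{1/k}$, where $\pi/(2k)-\psi_0/k<|\arg\xi_0|\le\pi$. Since $k>1/2$, there is $\psi$ with $|\psi|\le\psi_0$ and $\pi/(2k)<|\arg\xi_0+\psi/k|\le\pi$. For $0<\gamma<2$, the Mittag-Leffler function $E_{\gamma,\gamma}(y)=\sum_{n\ge0}y^n/\Gamma(\gamma n+\gamma)$ is bounded on each ray with $\gamma\pi/2<|\arg y|\le\pi$ \cite[Theorem 1.6]{Po}. Hence
$$W\mapsto W+\xi_0\int_0^{\infty e^{\ii\psi}}v^{1/k-1}E_{1/k,1/k}(\xi_0v^{1/k})\,W(\zeta+v)\,dv$$
is bounded on $X(\cD)$. It is the two-sided inverse of $1-\xi_0\cI^{1/k}$, as termwise convolution of the kernels on the ray shows. This gives $C_0$, independent of $\cD$ and $R_1$.

In the next steps, norms of operators are taken from $X(\cD)$ to $X(\cD^\delta)$. Note that $B_b$ is the identity and that $|t|\le Ce^{-T}$ on $\cD$.

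\emph{Step 2: terms on the side.} Let $j\ge1$, and let $(l,e_l)$ lie on the $j$-th side, with $l<b$. We show that $\|B_l-\cJ^{e_b-e_l}\|\to0$ as $T\to\infty$.

Put $\gamma=\omega(b-l)=(e_b-e_l)/k$ and $p=p_l/p_b\in\Sigma^{-\gamma}$. Write $\tau=x/\sigma_0(w)$ and $v=\zeta(w+\tau)-\zeta(w)$. Both operators have the form $\int_0^\infty H(w,x)W(w+\tau)\,dx$. Their kernels are, respectively,
$$t^{e_l-e_b}\sigma_0^{-1}\Phi_p(\tau)e^{e_b\tau}\qquad\text{and}\qquad
\frac{e^{-\ii k\gamma d}}{k^\gamma\Gamma(\gamma)}\,v^{\gamma-1}\,\frac{\zeta'(w+\tau)}{\sigma_0}.$$
Fix $x$ and let $\Re w\to\infty$. By \eqref{ezeta}, we have $p(\sigma_0)\sim\mu(\sigma_0)^{l-b}\sim k^{-\gamma}|t|^{e_b-e_l}$. Also $v/x$ and $\zeta'(w+\tau)/\sigma_0$ both equal $e^{\ii k\Im w}+o(1)$. Since $\arg t=d-\Im w$, Lemma~\ref{lemneg} shows that both kernels equal
$$k^{-\gamma}e^{-\ii k\gamma\arg t}x^{\gamma-1}/\Gamma(\gamma)+o(1),$$
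uniformly in $\Im w$.

The weight contributes the factor $e^{\varphi(w)-\varphi(w+\tau)}=e^{-\lambda\Re v}$. We have
$$\Re v\ge cx,\qquad|v|\le C\Re v,\qquad|\zeta'(w+\tau)|\le C\sigma_0(1+|v|).$$
With Lemma~\ref{lemneg}, these bounds show that both weighted kernels are dominated by a fixed integrable function of $x$. The claim follows by dominated convergence.

\emph{Step 3: the other terms with $\beta=0$.} Let $l<b$. If $j\ge1$ and $(l,e_l)$ is not on the $j$-th side, then \eqref{eneg} and \eqref{ephi} give
$$\|B_l\|\le C\sup|t|^{e_l-e_b}\mu(\sigma_0)^{l-b}\le C\sup|t|^{e_l-e_b+q(b-l)}.$$
The last exponent is positive, so $\|B_l\|\to0$ as $T\to\infty$. If $j=0$, then \eqref{eneg} gives $\|B_l\|\le C/\mu(K)$, with $C$ independent of $K$.

Let $l>b$, so that $j<r$ and $e_l-e_b\ge q'(l-b)$. Put $\sigma=\sigma_0+2/\delta$. By \eqref{ephi}, \eqref{eroom} and Lemma~\ref{lempos}(a),
$$\|B_l\|\le C\sup\big(|t|^{q'}\mu(\sigma)\big)^{l-b}.$$
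Now $\mu(\sigma)\le C\mu(\sigma_0)+C\mu(1/\delta)$. We have $|t|^{q'}\mu(\sigma_0)\le C|t|^{q'-q}$ and $|t|^{q'}\mu(1/\delta)\le Ce^{-q'T_0}$. So $\|B_l\|\to0$ as $T_0\to\infty$, uniformly in $\delta$.

\emph{Step 4: terms with $\beta\ne0$.} Put $\kappa=\omega(l-b)$ and $\gamma=\sum\beta_i\omega_i$, so that $\kappa+\gamma=\omega(o_a-b)$. We bound $Q=e^\varphi|B_aW|/\|W\|_\cD$ at a point of $\cD^\delta$, using \eqref{ephi}, \eqref{eroom} and Lemmas~\ref{lemneg} and~\ref{lempos}. If $\kappa\ge0$, then
$$Q\le C|t|^{e_a-e_b}\sigma^{\kappa+\gamma+2\eps},$$
with $\sigma$ as in Step 3. If $\kappa<0$, then
$$Q\le C|t|^{e_a-e_b}\int_0^\infty\tau^{-\kappa-1-\eps}e^{-c\sigma_0\tau}\big(\delta+c|t|^\eps\min(\tau,1)\big)^{-\gamma-\eps}d\tau .$$
For small $\eps$, this integral is at most $C|t|^{-O(\eps)}\sigma_0^{\kappa+\gamma+2\eps}$ when $o_a<b$, and at most $C|t|^{-O(\eps)}\delta^{-\kappa-\gamma-2\eps}$ when $o_a\ge b$.

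We always have $\sigma_0\ge c|t|^{-q/\omega+\eps}$. If $o_a\ge b$, then $j<r$ because $o_a<N$, and $\sigma\le C|t|^{-q'/\omega-\eps}$. Therefore
$$Q\le C|t|^{e_a-e_b+q(b-o_a)-O(\eps)}\quad(o_a<b),\qquad Q\le C|t|^{e_a-e_b-q'(o_a-b)-O(\eps)}\quad(o_a\ge b).$$
By (H2), these exponents are positive once $\eps$ is small in terms of the polygon and the orders. So $\|B_a\|\to0$ as $T_0\to\infty$, uniformly in $\delta$.

\emph{Conclusion.} We have $t^{-e_a}g_a=A_a(0)+O(R_1)+O(t)$, where the term $O(R_1)$ does not depend on $K$. Choose first $R_1$ small, then $K$ large if $j=0$, and finally $T_0$ large. Steps 2--4 give \eqref{ekey}.
\end{proof}

\subsection{Approximate solutions}

We keep the same notation. For $\rho>0$ put
$$\rho_n=\rho\,\mu(n)^{-1/q'},\qquad S_n=\{|\arg t-d|<\alpha_-,\ |t|<\rho_n\}.$$
For $j=0$, $S_n$ is a disc. We fix $K$ large enough for Proposition~\ref{propkey} with $j=0$, and such that $K>K_0+\max e_a$ and
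\begin{equation}\label{eind}
\sum_{l:\,e_l=0}A_l(0)p_l(n)\ne0\qquad\text{for }n\ge K.
\end{equation}
This is possible by (H1), since the term $l=b_0$ dominates the sum.

\begin{prop}\label{propex}
If $j=0$, let $Y_0=0$. If $j\ge1$, let $Y_0$ be allowed and holomorphic on a sector $|\arg t-d|<\alpha_+$, with $\cG(Y_0)$ $q$-flat. Then, for some $\lambda,\rho>0$ and all large $n$, there are holomorphic functions $Y_n$ on $S_n$, on a polydisc independent of $n$, such that
$$|\cG(Y_n)|\le C2^{-n}e^{-\varphi},\qquad|Y_n-Y_{n-1}|\le C2^{-n}|t|^{-e_N}e^{-\varphi},\qquad|Y_n-Y_0|\le C|t|^{-e_N}e^{-\varphi}.$$
\end{prop}

\begin{proof}
For $j\ge1$, choose $\lambda$ so small that $e^\varphi\cG(Y_0)$ is bounded. For $j=0$ this function is bounded by \eqref{eG}. Take $R_1$ small and let $\delta_0=\min(\alpha_+-\alpha_-,R_1/4)$, or $\delta_0=R_1/4$ if $j=0$. For large $n$ put $\delta=\delta_0/n$ and
\begin{equation}\label{echain}
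\cD_0=\cD\big(\alpha_+,\ T_*+\tfrac1{q'}\log\mu(n),\ R_1\big),\qquad\cD_{i+1}=\cD_i^\delta\quad(0\le i<n).
\end{equation}
Let $T_*$ be large and independent of $n$. Since $\mu(n/\delta_0)\le C\mu(n)$, Proposition~\ref{propkey} applies to every $\cD_i$, $i<n$. Also $\cD_n$ contains $S_n\times\{\|z\|<R_1/4\}$ if $\rho$ is small.

Define
$$W_i=\cM^{-1}\cG(Y_i),\qquad Y_{i+1}=Y_i-(p_N/p_b)(\theta)\,t^{-e_b}W_i .$$
Then $P_a(Y_i-Y_{i+1})=t^{-e_a}B_aW_i$. We claim that $\|\cG(Y_i)\|_{\cD_i}\le2^{-i}\|\cG(Y_0)\|_{\cD_0}$ for $i\le n$.

Suppose that this holds up to $i$. The first estimate in \eqref{ekey} gives, on $\cD_{i+1}$,
$$|P_a(Y_{i+1}-Y_i)|\le C2^{-i}|t|^{-e_a}e^{-\varphi},\qquad|P_a(Y_{i+1}-Y_0)|\le C|t|^{-e_a}e^{-\varphi}\le C|t|^{K_0+1}.$$
The constants are independent of $i$ and $n$, and stay bounded as $T_*$ increases. So $|P_aY_{i+1}|<|t|^{K_0}$ for large $T_*$, and \eqref{ediff} applies. It gives
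$$\cG(Y_{i+1})=\cM W_i-\sum_at^{-e_a}g_aB_aW_i .$$
The second estimate in \eqref{ekey} now proves the claim for $i+1$.

All operators involved are compatible with restriction, so $Y_i$ does not depend on $n$. The proposition follows by taking $i=n$ in the claim and $a=N$ in the bounds above.
\end{proof}

\begin{prop}\label{propun}
Let $j\ge1$. Let $(Y_n^+)$ and $(Y_n^-)$ be given by Proposition~\ref{propex} for two good triples. Suppose that both resulting sectors contain the directions $|\arg t-d|<\alpha_+$ of a third good triple, and that $Y_0^+-Y_0^-$ is $q$-flat there. Then $|Y_n^+-Y_n^-|\le C2^{-n}$ on the sectors $S_n$ of the third triple, for some $\rho>0$.
\end{prop}

\begin{proof}
Use the domains \eqref{echain} of the third triple, with $\lambda,R_1$ small and $T_*$ large. The differences $Y_n^+-Y_n^-$ are $q$-flat uniformly in $n$. So
$$W=t^{e_b}(p_b/p_N)(\theta)(Y_n^+-Y_n^-)$$
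satisfies $\|W\|_{\cD_0}\le C$. We have $P_a(Y_n^+-Y_n^-)=t^{-e_a}B_aW$. By \eqref{ediff}, the function $\sum_at^{-e_a}g_aB_aW$ equals $\cG(Y_n^+)-\cG(Y_n^-)$, which has norm $O(2^{-n})$. Hence \eqref{ekey} gives
$$\|W\|_{\cD_{i+1}}\le C_0\|\cM W\|_{\cD_{i+1}}\le\tfrac12\|W\|_{\cD_i}+C2^{-n}.$$
Thus $\|W\|_{\cD_{n-1}}\le C2^{-n}$. Finally $Y_n^+-Y_n^-=t^{-e_N}B_NW$, and we apply the first estimate in \eqref{ekey} once more.
\end{proof}

A sequence given by Proposition~\ref{propex} can be assembled into one function. Let $\chi$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. For a large $n_0$ put
\begin{equation}\label{eglue}
Y_*=Y_{n_0}+\sum_{n>n_0}\chi(|t|/\rho_n)(Y_n-Y_{n-1}),\qquad|t|<\rho_{n_0}/2 .
\end{equation}
On the part of $S_n$ where $|t|<\rho_n/2$, we have
\begin{equation}\label{eglue2}
Y_*-Y_n=O(2^{-n}|t|^{K_0+1}),\qquad\bar\partial Y_*=O(2^{-n}),\qquad\cG(Y_*)=O(2^{-n}).
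\end{equation}
The last estimate uses (L). So $Y_*$ is allowed, and by \eqref{eflat} both $\bar\partial Y_*$ and $\cG(Y_*)$ are $q'$-flat. If $j\ge1$, then $Y_*-Y_0$ is $q$-flat. If $j=r$, then $\rho_n=\rho$, and $Y_*=\lim Y_n$ is an exact holomorphic solution.

\subsection{Proof of Theorem~\ref{thmmain}}

We construct allowed functions $Y^{(0)}$ on a punctured disc, and $Y^{(j)}$ near $I_j$ for $1\le j\le r$, such that:
\begin{itemize}
\item[(i)] $\bar\partial Y^{(j)}$ and $\cG(Y^{(j)})$ are $q_{j+1}$-flat for $0\le j\le r$;
\item[(ii)] $Y^{(0)}$ has the asymptotic expansion $\hat Y$, and $Y^{(j)}-Y^{(j-1)}$ is $q_j$-flat for $j\ge1$.
\end{itemize}

\emph{The first function.} Let $Y^{(0)}$ be the function \eqref{eglue} for $j=0$. It satisfies (i). By Cauchy's estimates, the $n$-th term of \eqref{eglue} has $C^i$ norm $O(2^{-n}\rho_n^{-i})$. This is summable, because $\mu$ grows polynomially. So $Y^{(0)}$ is smooth at $t=0$, and its Taylor series $\tilde Y$ is the coefficientwise limit of the series $Y_n$.

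The iteration preserves divisibility by $t^K$, so $\tilde Y=O(t^K)$. Each Taylor coefficient of $\cG(Y_n)$ tends to $0$, so $\cG(\tilde Y)=0$. Suppose that $\tilde Y-\hat Y=f(z)t^n+O(t^{n+1})$ with $f\not\equiv0$. Then $n\ge K$. By (H2), $e_a>0$ whenever $\beta\ne0$. So the coefficient of $t^n$ in the formal version of \eqref{ediff} is
$$f(z)\sum_{l:\,e_l=0}A_l(z)p_l(n)/p_N(n).$$
It must vanish, which contradicts \eqref{eind}. Thus $\tilde Y=\hat Y$. If $r=0$, then $Y^{(0)}$ is holomorphic, so $\hat Y$ and $\hat u$ converge. From now on let $r\ge1$.

\emph{The inductive step.} Suppose that $Y^{(j-1)}$ has been constructed. It is defined near $I_j$, by admissibility. Put $\alpha_0=\pi/(2k_j)$ and choose $0<\eta<\alpha_0/6$ so small that two conditions hold. First, $Y^{(j-1)}$ is defined for $|\arg t-d_j|<\alpha_0+3\eta$. Second, all singular directions of level $j$ are at distance greater than $6\eta$ from $d_j$. Then the triples
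$$(d_j\pm3\eta,\ \alpha_0-2\eta,\ \alpha_0-\eta)\qquad\text{and}\qquad(d_j,\ \alpha_0-6\eta,\ \alpha_0-5\eta)$$
are good.

For each of the first two triples, let $S$ be a small sector $|\arg t-d|<\alpha_+$. For small $\lambda'>0$, the function $g=e^{\lambda'\zeta}\bar\partial Y^{(j-1)}$ is bounded on $S$, by (i) and \eqref{ezeta}. Hence
$$Y_0^\pm=Y^{(j-1)}-\frac{e^{-\lambda'\zeta}}\pi\int_S\frac{g(\xi)}{t-\xi}\,dA(\xi)$$
is holomorphic on $S$ and differs from $Y^{(j-1)}$ by a $q_j$-flat function. It is allowed, and $\cG(Y_0^\pm)$ is $q_j$-flat by (L).

Proposition~\ref{propex} and \eqref{eglue} now give functions $Y_*^\pm$. They satisfy (i) and differ from $Y^{(j-1)}$ by $q_j$-flat functions. Their sectors together cover $|\arg t-d_j|<\alpha_0+\eta$, and they overlap on $|\arg t-d_j|<\alpha_0-5\eta$. Apply Proposition~\ref{propun} with the third triple. With \eqref{eglue2} and \eqref{eflat}, it shows that $Y_*^+-Y_*^-$ is $q_{j+1}$-flat for $|\arg t-d_j|<\alpha_0-6\eta$.

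Choose a smooth cutoff $\chi(\arg t)$ which passes from $0$ to $1$ inside this last arc, and put
$$Y^{(j)}=\chi Y_*^++(1-\chi)Y_*^- .$$
Then $\bar\partial Y^{(j)}$ is $q_{j+1}$-flat. So is $\cG(Y^{(j)})$, by (L), since $\cG$ acts on each ray separately. This completes the induction.

\emph{Summation.} Let $U_0$ be the circle. Choose successively open arcs $U_j\supset I_j$ and smooth cutoffs $\chi_j(\arg t)$ equal to $1$ on $U_j$. We require $\chi_j$ to have compact support in $U_{j-1}$ and in the arc over which $Y^{(j)}$ is defined. On a small punctured disc put
$$Y=Y^{(0)}+\sum_{j=1}^r\chi_j\big(Y^{(j)}-Y^{(j-1)}\big).$$
By (i) and (ii), $Y$ has the asymptotic expansion $\hat Y$, and $\bar\partial Y$ is $q_{j+1}$-flat over $U_j$. Over $U_r$ we have $Y=Y^{(r)}$, so $\cG(Y)=0$ there.

The operators $P_a$ commute with $\partial_{\bar w}$ in the sense of distributions. They preserve flatness on each ray, and they preserve bounds $O(|t|^n)$ for $n\ge K_0$. So $t^{-K_0}P_aY$ satisfies the hypotheses of Lemma~\ref{lemdbar} and has the asymptotic expansion $t^{-K_0}\hat v_a$. It is therefore a multisum of that series.

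Multiplying by a nonnegative power of $t$ and adding a polynomial preserve multisums. Returning to the unramified variable, we see that $u^a=\partial^au_{<K}+t^{-l}P_aY$ is a multisum of $\partial^a\hat u$. The identity $\cG(Y)=0$ is the equation $F(t,z,(u^a)_a)=0$. Formula \eqref{eua} holds because $u-u_{<K}=(1/p_N)(\theta)Y$. \qed

\begin{example}
Let $m$ be tame and $f$ holomorphic near $0\in\C$. The equation
$$t^5\partial_{m,t}^2u+t^2\partial_{m,t}u+u=t^2\partial_{m,z}u+u^2+tf(z)$$
has a unique formal solution with $\hat u(0,z)=0$. The vertices of $\mathcal N$ are $(0,0)$, $(1,1)$ and $(2,3)$, and the space derivative gives the interior point $(1,2)$. We have $\Pi_1=1+\xi$ and $\Pi_2=\xi+\xi^3$. So, for every $f$, the solution is $(m,m^{1/2})$-summable in every admissible multidirection with $d_1\not\equiv\pi$ and $d_2\not\equiv\pm\pi/2$ modulo $2\pi$. For $m(n)=n!\prod_{i\le n}\log(e+i)$, neither level is a Gevrey level.
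\end{example}

\section{Application: ordinary and fractional differential equations}\label{secapp}

For ordinary equations no assumption on the equation is needed.

\begin{theo}\label{thmODE}
Let $m$ be tame, and let $\hat u\in\C[[t]]$ solve \eqref{eODE}, where $F\not\equiv0$ is holomorphic near $(0,\hat u(0),\dots,\partial_{m,t}^N\hat u(0))$. Then $\hat u$ converges, or there are positive rational numbers $q_1<\dots<q_r$ and a finite set of directions with the following property. The series $\hat u$ is $(m^{1/q_1},\dots,m^{1/q_r})$-summable in every admissible multidirection whose components avoid that set.

Suppose that $\partial F/\partial y_N$ does not vanish identically along $\hat u$, as is the case for a linear equation of order $N$. Then the levels and singular directions are those of Theorem~\ref{thmmain}, and the multisum constructed there solves \eqref{eODE}.
\end{theo}

\begin{proof}
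The second statement is Theorem~\ref{thmmain} with $D=0$. We reduce the first to it by a standard argument. Among the nontrivial equations \eqref{eODE} satisfied by $\hat u$, choose one of least order $N$.

Suppose that $\partial_{y_N}^iF$ vanishes along $\hat u$ for every $i\ge0$. By Taylor's formula, $F(t,\hat u,\dots,\partial_{m,t}^{N-1}\hat u,y_N)$ is then zero as a series in $t$ and $y_N-\partial_{m,t}^N\hat u(0)$. So every Taylor coefficient of $F$ in the last variable vanishes along $\hat u$. One of these coefficients is not identically zero. This contradicts the minimality of $N$, and is absurd if $N=0$.

Hence there is $i\ge0$ such that $\partial_{y_N}^iF$ vanishes along $\hat u$ and $\partial_{y_N}^{i+1}F$ does not. Apply Theorem~\ref{thmmain} to the equation $\partial_{y_N}^iF=0$.
\end{proof}

For $m(n)=n!$ we recover Braaksma's theorem for scalar equations. For fractional equations we obtain the following.

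\begin{corol}
Let $0<\omega<1$, and let $\partial_x^\omega$ be the Caputo derivative with base point $0$. Let $\hat y(x)=\hat u(x^\omega)$, with $\hat u\in\C[[t]]$, be a formal solution of
$$F\big(x^\omega,y,\partial_x^\omega y,\dots,(\partial_x^\omega)^Ny\big)=0,$$
with $F$ as in Theorem~\ref{thmODE}. Then $\hat u$ is multisummable in the usual Gevrey sense. Suppose also that $\partial F/\partial y_N$ does not vanish identically along $\hat y$, and let $u$ be the multisum in a nonsingular direction close to $0$. Then $y(x)=u(x^\omega)$ solves the equation on an interval $(0,x_0)$ and has the asymptotic expansion $\hat y$.
\end{corol}

\begin{proof}
Apply Theorem~\ref{thmODE} with $m(n)=\Gamma(1+\omega n)$. In the variable $t=x^\omega$, the Riemann--Liouville integral $I_x^\omega$ is the operator $(1/\mu)(\theta)\,t$, as comparison of the kernels shows. Since $p_{l+1}(s)=\mu(s-l)p_l(s)$, formula \eqref{eua} gives $u^l=u^l(0)+I_x^\omega u^{l+1}$ for $l<N$. Thus $u^{l+1}$ is the Caputo derivative of $u^l$.
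\end{proof}

For the usual derivative the theorem also holds for systems \cite{Br}. For moment derivatives it does not.

\begin{example}\label{exsys}
Let $\mu(s)=s+2^{-s}/s\in\Sigma^1$ and $m(n)=\mu(1)\cdots\mu(n)$. This sequence is tame and comparable to $n!$. Write $\partial=\partial_{m,t}$ and consider
$$t^3\partial y_1=ty_1-y_2,\qquad t^3\partial y_2=t(ty_1-y_2)+t^3y_1-t^4 .$$
Eliminating $y_2$ gives
$$\partial(ty_1)-t\,\partial y_1-y_1=\partial(t^3\partial y_1)-t .$$
Put $\delta_n=\mu(n+1)-\mu(n)-1$, so that $0<|\delta_n|<2^{-n}$. There is a formal solution with $y_1=\sum_{n\ge1}a_nt^n$, given by
$$\delta_1a_1=-1,\qquad\delta_{n+1}a_{n+1}=\mu(n)\mu(n+2)a_n .$$
Hence $|a_n|\ge2^{n(n+1)/2}$. This series has no finite Gevrey order, so it is not multisummable.
\end{example}

\end{document}
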